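\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{\operatorname{Hom}}
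\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Poles and growth in the Riemann-Hilbert problems of the A$_n$ quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution to one of the Riemann-Hilbert problems defined by the Donaldson-Thomas theory of the A$_n$ quiver is a meromorphic curve in the cluster variety. We prove that for every constant term there is a solution with at most $\lfloor n/2\rfloor$ poles, and that for almost every constant term there is none with fewer. For the A$_2$ quiver, poles can always be avoided at the price of growth $\exp(C|\hbar|^{1/6})$ at infinity, and the exponent $1/6$ is optimal. The curves which Bridgeland and Masoero obtained from the deformed cubic oscillator have no poles, but in general have exponent $2/3$, and so do not obey the polynomial bound claimed for them.
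\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Riemann-Hilbert problems which Bridgeland \cite{RHDT} attached to Donaldson-Thomas invariants, in the case of the A$_n$ quiver. For $n=2$, and a dense open set of constant terms, Bridgeland and Masoero \cite{BM} proposed a solution built from the Stokes data of the deformed cubic oscillator. We solve the problem for all $n\geq 2$ and all constant terms, and find exactly how singular a general solution has to be. It turns out that the growth condition at infinity usually fails for the construction of \cite{BM}, and we determine the best possible substitute for it.

\subsection{Riemann-Hilbert problem}

Fix $n\geq 2$, and put $N=n+3$ and $g=\lfloor n/2\rfloor$. Let $S\subset\bC^n$ be the set of points $s=(a_{n-1},\dots,a_0)$ for which
\[Q_s(x)=x^{n+1}+a_{n-1}x^{n-1}+\dots+a_1x+a_0\]
has distinct roots. The affine curve $\Sigma_s=\{y^2=Q_s(x)\}$ has genus $g$. We write
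\[\Gamma=H_1(\Sigma_s,\bZ)\cong\bZ^n,\qquad \ft=\Hom(\Gamma,\bC),\qquad \bT=\Hom(\Gamma,\bC^*),\]
and denote by $\langle-,-\rangle$ the intersection form on $\Gamma$. The central charge $Z=Z_s\in\ft$ is the cohomology class of $y\,dx$.

The saddle connections of $Q_s(x)\,dx^{\otimes2}$, of all phases, lift to finitely many classes $\gamma\in\Gamma$. These classes, and the rays $\bR_{>0}\cdot Z(\gamma)$, are called active. For generic $s$ they are the classes of the stable objects of a stability condition on the CY$_3$ category of the A$_n$ quiver \cite{BS}. Each active ray then carries a birational automorphism of $\bT$, given on characters by
\[x_\beta\mapsto x_\beta\cdot(1+x_\gamma)^{\langle\gamma,\beta\rangle}.\]
As in \cite[Section 6.4]{BM}, we have used a quadratic refinement to identify $\bT$ with the twisted torus. If $\Delta$ is a convex sector with non-active boundary rays, $\bS(\Delta)$ denotes the result of applying these automorphisms successively while crossing $\Delta$ clockwise. It is locally constant in $s$, and this defines it at non-generic points.

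For a ray $\ell\subset\bC^*$, let $\bH_\ell$ be the open half-plane centred on $\ell$. The following is \cite[Problem 5.3]{BM}.

\begin{problem}\label{prob}
Fix $s\in S$ and a constant term $\xi\in\bT$. Find meromorphic maps $X_\ell\colon\bH_\ell\to\bT$, indexed by the non-active rays, whose components $X_{\ell,\gamma}=x_\gamma\circ X_\ell$ have the following properties.
\begin{itemize}
\item[(RH1)] If $\ell_1,\ell_2$ bound a convex sector $\Delta$, in clockwise order, then $X_{\ell_2}=\bS(\Delta)\circ X_{\ell_1}$ on $\bH_{\ell_1}\cap\bH_{\ell_2}$.
\item[(RH2)] $\exp(Z(\gamma)/\hbar)\cdot X_{\ell,\gamma}(\hbar)\to\xi(\gamma)$ as $\hbar\to0$ in $\bH_\ell$.
\item[(RH3)] For each $\ell$ and $\gamma$ there is $k>0$ with $|\hbar|^{-k}<|X_{\ell,\gamma}(\hbar)|<|\hbar|^k$ for all large $\hbar\in\bH_\ell$.
\end{itemize}
\end{problem}

Following \cite{A3}, we speak of a \emph{weak solution} when only (RH1) and (RH2) are imposed.

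\subsection{Poles of solutions}

The maps $\bS(\Delta)$ are transition functions between toric charts of the cluster Poisson variety $V$ of type A$_n$. Condition (RH1) therefore says that the $X_\ell$ describe, in different charts, a single meromorphic curve $\psi$ in $V$, parameterised by the universal cover of $\bC^*$. A zero or pole of some $X_{\ell,\gamma}$ may only mean that $\psi$ has moved out of one chart and into another. We call $\hbar_0\in\bC^*$ a \emph{pole of the solution} if $\psi$ leaves $V$ there, that is, if there is no cluster chart in which all co-ordinates of $\psi$ are finite and nonzero at $\hbar_0$. Poles are counted as points of $\bC^*$, without multiplicity.

Let $\Xi_m\subset\bT$ be the set of constant terms for which Problem \ref{prob} has a solution with at most $m$ poles.

\begin{thm}\label{one}
Let $n\geq2$, and let $s\in S$ be arbitrary.
\begin{itemize}
\item[(i)] For every $\xi\in\bT$, Problem \ref{prob} has infinitely many solutions with at most $g=\lfloor n/2\rfloor$ poles.
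\item[(ii)] For $0\leq m<g$, the set $\Xi_m$ is contained in a countable union of locally closed complex submanifolds of $\bT$ of codimension at least $g-m$.
\item[(iii)] For $0\leq m<g$, every non-empty open subset of $\bT$ contains a locally closed complex submanifold of codimension $g-m$ which lies in $\Xi_m$.
\end{itemize}
\end{thm}

Thus for almost every $\xi$ the least possible number of poles is exactly $\lfloor n/2\rfloor$. The constant terms which admit a solution without poles form a dense set of measure zero.

\subsection{Growth at infinity}

Now take $n=2$, and write $Q_s(x)=x^3+ax+b$. By Theorem \ref{one} a single pole always suffices, and is almost always needed. If we insist on having no poles we must therefore weaken (RH3), and it is natural to ask by how much. The surface $V$ is affine, and its ring of functions is generated by five cross-ratios $Y_0,\dots,Y_4$, which are the Stokes multipliers up to constant factors. We measure the size of a weak solution without poles by
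\[M(R)=\max_{|\hbar|=R}\ \max_k\ \log^+\big|Y_k(\psi(\hbar))\big|.\]
Condition (RH3) is equivalent to $M(R)=O(\log R)$ as $R\to\infty$.

\begin{thm}\label{two}
Let $n=2$, and let $s\in S$ be arbitrary.
\begin{itemize}
\item[(i)] For every $\xi\in\bT$ there is a weak solution without poles for which $M(R)=O(R^{1/6})$.
\item[(ii)] A weak solution without poles either satisfies {\rm(RH3)}, or has $\liminf_{R\to\infty}R^{-1/6}M(R)>0$. For $\xi$ outside a countable union of complex curves, only the second case occurs.
\end{itemize}
\end{thm}

The deformed cubic oscillator of \cite{BM} is the equation
\begin{equation}\label{dco}
y''=\bigg(\frac{x^3+ax+b}{\hbar^2}+\frac1\hbar\Big(\frac{p}{x-q}+r\Big)+\frac{3}{4(x-q)^2}+\frac{r}{2p(x-q)}+\frac{r^2}{4p^2}\bigg)\,y,
\end{equation}
where $p^2=q^3+aq+b\neq0$. It is proved in \cite{BM} that its Stokes data form a weak solution. This solution takes values in $V$, and so has no poles. The further assertion of \cite[Theorem 1.6]{BM}, that it always satisfies (RH3), is incompatible with Theorem \ref{one}(ii). The true behaviour is as follows.

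\begin{thm}\label{three}
The weak solution defined by \eqref{dco} satisfies {\rm(RH3)} if and only if $r=0$. When $r\neq0$ the ratio $M(R)/R^{2/3}$ lies between two positive constants for all large $R$.
\end{thm}

\begin{remark}
The step of \cite{BM} which fails is Proposition 7.3 (we use the numbering of the arXiv version throughout). Its proof rescales $(a,b,q,p,r)$ towards the origin, and assumes that the monodromy map extends there. But the coefficient $r/p$ in \eqref{dco} has negative weight, and diverges under this rescaling. The results of \cite{BM} on the Joyce structure, and on (RH1) and (RH2), are not affected.
\end{remark}

\begin{remark}
Meromorphic solutions were introduced by Barbieri \cite{Bar}, who treated uncoupled BPS structures. Allegretti \cite{A3} solved the weak problem for a large class of quivers coming from surfaces, for generic stability conditions and one distinguished constant term, and proved (RH3) when the surface is closed. The Joyce structure of \cite{BM} has been generalised in \cite{BDM,DM,Zik}, among other places. The use of Fock-Goncharov co-ordinates in this subject is due to Gaiotto, Moore and Neitzke \cite{GMN2}.
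\end{remark}

\begin{remark}
Two questions are left open. Weak solutions without poles exist for all $n$ and $\xi$ (see Lemma \ref{local}), but we have found the optimal growth only for $n=2$. Secondly, \cite{BM} asks for a condition which singles out one solution. Theorem \ref{one} shows that minimising the number of poles is not such a condition, but does not supply another.
\end{remark}

\section{Curves in the cluster variety}

This section collects the known results on cluster co-ordinates and Stokes data which we shall use. We then restate Problem \ref{prob} in terms of curves in $V$, and describe its solutions near $\hbar=0$ and $\hbar=\infty$.

\subsection{Fock-Goncharov co-ordinates}

A configuration is a tuple $\psi=(\psi_k)_{k\in\bZ/N}$ of points of $\bP^1$, taken up to the action of $\PGL_2$. We view the indices as the vertices of an $N$-gon, in anti-clockwise order. Given a triangulation $T$ of this polygon, let $V_T$ be the set of configurations with $\psi_i\neq\psi_j$ whenever $ij$ is a side of the polygon or a diagonal of $T$. If a diagonal $e=ik$ of $T$ lies in the anti-clockwise quadrilateral $ijkl$, put
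\[X_e=\frac{(\psi_i-\psi_j)(\psi_k-\psi_l)}{(\psi_i-\psi_l)(\psi_j-\psi_k)}.\]
These functions define an isomorphism $X_T\colon V_T\to(\bC^*)^n$, and $V$ is the union of the tori $V_T$ \cite{FG,A1}. It is not separated when $n$ is odd, but this will not matter. Every $V_T$ contains the set $V^\circ$ of configurations of distinct points. The functions
\begin{equation}\label{Y}
Y_k=\frac{(\psi_k-\psi_{k+3})(\psi_{k+1}-\psi_{k+2})}{(\psi_k-\psi_{k+1})(\psi_{k+2}-\psi_{k+3})}
\end{equation}
are regular on $V$, so they are Laurent polynomials in every chart. We write $\tau$ for the rotation $(\tau\psi)_k=\psi_{k+2}$.

\begin{lemma}\label{distinct}
A point of $V_T$ whose co-ordinates $X_e$ are all sufficiently small lies in $V^\circ$.
\end{lemma}

\begin{proof}
Take an anti-clockwise triangle $ijk$ of $T$, and normalise $(\psi_i,\psi_j,\psi_k)=(\infty,-1,0)$. We claim that $\psi_m$ is small and nonzero for each vertex $m$ separated from $j$ by $e=ik$. We use induction on the number of such vertices. With $l$ as above we have $\psi_l=X_e$. For any other $m$, the claim for the triangles $ikl$ and $lik$ shows that $\psi_m$ is $X_e(1+y)$ or $X_ey/(1+y)$, with $y$ small and nonzero. This proves the claim, and in particular $\psi_m\neq\psi_j$. Any two vertices which are not joined in $T$ arise as such a pair $j,m$.
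\end{proof}

\subsection{WKB triangulations}

Rays, half-planes and the variable $\hbar$ will be lifted to the universal cover of $\bC^*$ whenever necessary. For $\lambda$ in this cover, we identify the $k$th vertex of the polygon with the direction $\arg x=(2\arg\lambda+2\pi k)/N$. If $\lambda$ lies on a non-active ray $\ell$, the horizontal strips of $\lambda^{-2}Q_s(x)\,dx^{\otimes 2}$ define the WKB triangulation $T(\ell)$, which is locally constant in $\ell$. We need the following standard facts, for which see \cite[Sections 3 and 10]{BS}, \cite[Section 7]{GMN2} and \cite{A3}. Our signs agree with \cite[Section 7.3]{BM}.
\begin{itemize}
\item[(T1)] The diagonals $e$ of $T(\ell)$ label a basis $\gamma_e$ of $\Gamma$ with $\Im(Z(\gamma_e)/\lambda)>0$. The basis attached to $-\ell$ is its negative. Setting $x_{\gamma_e}=X_e$ gives an isomorphism $\varphi_\ell\colon V_{T(\ell)}\to\bT$, and $\varphi_{e^{2\pi i}\ell}\circ\tau=\varphi_\ell$.
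\item[(T2)] In the situation of (RH1) one has $\varphi_{\ell_2}=\bS(\Delta)\circ\varphi_{\ell_1}$.
\item[(T3)] The triangulation obtained from $T(\ell)$ by flipping $e$ has co-ordinates $X_e^{-1}$ and, for $f\neq e$, the functions $X_f(1+X_e)^{-\langle\gamma_e,\gamma_f\rangle}$ multiplied by powers of $X_e$.
\end{itemize}

\subsection{The polynomial oscillator}

For any $s\in\bC^n$, the lines of subdominant solutions of $\hbar^2y''=Q_s(x)y$ form a configuration $F(\hbar,s)$. Our labelling gives $F(e^{2\pi i}\hbar,s)=\tau F(\hbar,s)$. Throughout the paper we put
\[t=\hbar^{-1/N}.\]
Writing $\cF=F(1,-)$, and rescaling $x$, we have
\begin{equation}\label{scale}
F(\hbar,s)=\cF(A_{n-1},\dots,A_0),\qquad A_k=t^{2(n+1-k)}a_k.
\end{equation}

\begin{thm}[Sibuya \cite{Sib}, Bakken \cite{Bak}; see also \cite{A1}]\label{sib}
The map $\cF$ takes values in $V$, and $\cF\colon\bC^n\to V$ is a local biholomorphism.
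\end{thm}

The second result we quote is the WKB approximation; see \cite[Section 7.4]{GMN2}, \cite[Theorems 1.3 and 1.5]{A2} and \cite[Appendix]{BM}.

\begin{thm}\label{wkb}
Let $\ell$ be non-active for $s\in S$. For $s'$ near $s$, and small $\hbar$ in a closed subsector of $\bH_\ell$, the point $F(\hbar,s')$ lies in $V_{T(\ell)}$, and
\[\varphi_\ell\big(F(\hbar,s')\big)=\exp\big(-Z_{s'}/\hbar+O(\hbar)\big),\]
uniformly in $s'$.
\end{thm}

\begin{remark}\label{unif}
The uniformity is not always made explicit, so we recall why it holds. The formula comes from the Liouville-Green estimate \cite[Chapter 6, Theorem 11.1]{Olv}, applied along one horizontal trajectory for each side and diagonal of $T(\ell)$. On these paths $Q_{s'}/Q_s$ is uniformly close to $1$, so the same paths serve for all $s'$ near $s$. The error is bounded by $|\hbar|$ times integrals along them which vary continuously with $s'$. The same applies to the proof of \cite[Theorem A.1]{BM} for equation \eqref{dco}, where the paths are chosen to avoid $q$: that estimate is locally uniform in $(a,b,q,p,r)$.
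\end{remark}

From now on $s\in S$ is fixed. The forms $x^k\,dx/y$ with $0\leq k<n$ give a basis of $H^1(\Sigma_s,\bC)=\ft$, so the derivative $dZ\colon\bC^n\to\ft$ at $s$ is invertible. Let $\iota\colon\ft\to\bC^n$ be the inverse of $-dZ$, and put
\[G(\hbar,c)=F\big(\hbar,s+\hbar\,\iota(c)\big)\in V,\qquad c\in\ft.\]
By Theorem \ref{wkb}, for $c$ in a bounded set and small $\hbar$ in a closed subsector of $\bH_\ell$,
\begin{equation}\label{Phi}
\varphi_\ell\big(G(\hbar,c)\big)=\exp\big(-Z/\hbar+\Phi_\ell(\hbar,c)\big),\qquad \Phi_\ell(\hbar,c)=c+O(\hbar).
\end{equation}
Cauchy's inequalities allow us to differentiate this estimate in $c$. So on any given ball, and for small enough $\hbar$, the map $\Phi_\ell(\hbar,-)$ has an inverse $\Phi_\ell^{-1}(\hbar,-)$, which also differs from the identity by $O(\hbar)$.

\subsection{Solutions as curves}

By a \emph{curve} we mean a map $\psi$ from a domain in the universal cover of $\bC^*$ to $V$, defined and holomorphic outside a discrete set, such that near each point of the domain its co-ordinates in some chart are nonzero meromorphic functions. If a curve meets $V^\circ$, this holds in every chart. We call $\psi$ \emph{equivariant} if $\psi(e^{2\pi i}\hbar)=\tau\psi(\hbar)$. An equivariant curve is a single-valued function of $t$.

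Suppose that $X_\ell$ satisfies (RH2). By (T1), all the functions $X_{\ell,\gamma_e}$ tend to zero as $\hbar\to0$ along a ray of $\bH_\ell$ close to $i\ell$. So $\varphi_\ell^{-1}\circ X_\ell$ meets $V^\circ$, by Lemma \ref{distinct}. It now follows from (T1) and (T2) that the formula $X_\ell=\varphi_\ell\circ\psi$ identifies weak solutions with those equivariant curves over $\bC^*$ for which (RH2) holds.

\begin{lemma}\label{local}
Let $\psi$ be an equivariant curve over a punctured neighbourhood of $\hbar=0$, and let $\theta\in\ft$. The following are equivalent.
\begin{itemize}
\item[(a)] Condition {\rm(RH2)} holds with $\xi=e^\theta$.
\item[(b)] There is a finite cover of $\bC^*$ by open sectors $U_k$, each contained in a closed subsector of some $\bH_{\ell_k}$, such that $e^{Z/\hbar}\varphi_{\ell_k}(\psi(\hbar))\to e^\theta$ as $\hbar\to0$ in $U_k$.
\item[(c)] For small $\hbar$ we have $\psi(\hbar)=G(\hbar,c(\hbar))$, where $c$ is holomorphic at $0$ and $c(0)=\theta$.
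\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b). For small $\hbar\in U_k$ write $e^{Z/\hbar}\varphi_{\ell_k}(\psi)=\exp\theta_k(\hbar)$ with $\theta_k\to\theta$, and put $c_k=\Phi_{\ell_k}^{-1}(\hbar,\theta_k)$. Then $\psi=G(\hbar,c_k)$ and $c_k\to\theta$. On $U_k\cap U_l$ the functions $\Phi_{\ell_l}(\hbar,c_k)$ and $\theta_l$ have the same exponential and the same limit, so they agree, and $c_k=c_l$. Thus the $c_k$ define a single function with a removable singularity at $0$, which proves (c).

Finally, (c) gives the limit (RH2) in closed subsectors, by \eqref{Phi}. This suffices, because $\bH_\ell$ is covered by closed subsectors of the half-planes of two nearby rays, and these rays define the same chart as $\ell$.
\end{proof}

\begin{lemma}\label{infty}
For a weak solution $\psi$ the following are equivalent: condition {\rm(RH3)} holds; the functions $Y_k(\psi)$ are meromorphic at $t=0$; all cross-ratios of $\psi$ are meromorphic at $t=0$.
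\end{lemma}

\begin{proof}
Finitely many lifted half-planes $\bH_\ell$ cover the punctured $t$-plane, and on each of them $Y_k(\psi)$ is a Laurent polynomial in $X_\ell$. So (RH3) makes $Y_k(\psi)$ holomorphic and of polynomial growth on a punctured disc about $t=0$. Next, \eqref{Y} expresses $\psi_{k+3}$ rationally in terms of $Y_k$ and the three preceding points, so every cross-ratio is a rational function of the $Y_k$ which is defined on $V^\circ$. Finally, if all cross-ratios are meromorphic at $t=0$, each $X_{\ell,\gamma}$ is a nonzero meromorphic germ in $t$, and (RH3) follows.
\end{proof}

\section{The lower bound on the number of poles}

Here we prove Theorem \ref{one}(ii). We evaluate the symplectic form of $V$ on two infinitesimal deformations of a solution, and apply Liouville's theorem in $t$. This type of argument is familiar from twistor theory, see for example \cite{GMN1}. The important point for us is that (RH3) forces the resulting function to vanish at $t=0$.

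\subsection{The symplectic form}

When $N$ is even, the function $\kappa=\prod_k(\psi_{k+1}-\psi_k)^{(-1)^k}$ is regular and nowhere zero on $V$, and is therefore a constant times a monomial in each chart. We call a tangent vector $\partial$ to $V^\circ$ \emph{level} if $N$ is odd, or if $N$ is even and $\partial\kappa=0$.

Represent $\partial$ by a first-order variation of a tuple of finite points $\psi_k$. Then $\partial$ is level precisely if there are numbers $\mu_k$ such that
\begin{equation}\label{mu}
\mu_k+\mu_{k+1}=-\partial\log(\psi_{k+1}-\psi_k),\qquad k\in\bZ/N.
\end{equation}
Put $\alpha_{ij}=\partial\log(\psi_i-\psi_j)+\mu_i+\mu_j$. This vanishes when $ij$ is a side of the polygon. For a diagonal $e=ik$ of $T$, lying in the quadrilateral $ijkl$, we have
\begin{equation}\label{x}
\partial\log X_e=\alpha_{ij}-\alpha_{jk}+\alpha_{kl}-\alpha_{li}.
\end{equation}
So $\partial\log X_T=E_T\,\alpha$, where $\alpha=(\alpha_e)_{e\in T}$, and $E_T$ is the skew-symmetric exchange matrix of $T$. The subspace $\im E_T\subset\bC^n$ carries the non-degenerate skew form
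\[\omega_T(E_T\alpha,E_T\alpha')=\alpha^{\mathsf t}E_T\,\alpha'.\]
In particular, an isotropic subspace of $\im E_T$ has dimension at most $g$. This is the usual two-form of cluster theory \cite{FG,GSV}. We need the following expression for it.

\begin{lemma}\label{form}
For level tangent vectors $\partial,\partial'$, and any triangulation $T$,
\[\omega_T(\partial\log X_T,\partial'\log X_T)=\sum_{k\in\bZ/N}(\mu_{k+1}\mu'_k-\mu_k\mu'_{k+1}).\]
In particular, the left-hand side is independent of $T$.
\end{lemma}

\begin{proof}
Write $u\wedge v=uv'-u'v$, where primes refer to $\partial'$. Add a further point $\psi_*=\infty$, and set $\alpha_{*k}=\alpha_{k*}=\mu_k$. Define the alternating expression
\[\Omega_{ijk}=\alpha_{ij}\wedge\alpha_{jk}+\alpha_{jk}\wedge\alpha_{ki}+\alpha_{ki}\wedge\alpha_{ij}.\]
By \eqref{x}, the left-hand side of the identity is the sum of $\Omega_{ijk}$ over the anti-clockwise triangles of $T$. For any four distinct indices, expanding gives
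\[\Omega_{hij}+\Omega_{hjk}+\Omega_{hki}-\Omega_{ijk}=(\alpha_{hi}+\alpha_{jk}-\alpha_{hj}-\alpha_{ik})\wedge(\alpha_{hk}+\alpha_{ij}-\alpha_{hj}-\alpha_{ik}).\]
The two factors are the variations of $\log x$ and $\log(1-x)$ for a cross-ratio $x$, so this vanishes. Take $h=*$ and sum over the triangles. The diagonals cancel, leaving $\sum_k\Omega_{*,k,k+1}=\sum_k\mu_{k+1}\wedge\mu_k$.
\end{proof}

\subsection{Families of solutions}

Let $W$ be a connected complex manifold. A collection $\psi(-,w)$ of solutions of Problem \ref{prob}, with constant terms depending on $w\in W$, will be called a \emph{family} if there is $\delta>0$ such that:
\begin{itemize}
\item[(F1)] for $0<|\hbar|<\delta$ we have $\psi=G(\hbar,c(\hbar,w))$, with $c$ holomorphic on $\{|\hbar|<\delta\}\times W$;
\item[(F2)] the cross-ratios of $\psi$ are meromorphic in $(t,w)\in\bC\times W$, and are holomorphic and nonzero along $C\times W$, where $C$ is the circle $|t|=\delta^{-1/N}$.
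\end{itemize}
We call the family \emph{equisingular} if, locally on $W$, the divisors of the cross-ratios inside $C$ are supported on finitely many disjoint holomorphic graphs $t=t_j(w)$, one of which is $t=0$. Every pole lies on one of these graphs, and whether $t_j(w)$ is a pole depends only on the orders of the cross-ratios there. So in an equisingular family the number of poles is constant, and they move holomorphically.

\begin{lemma}\label{count}
There are countably many equisingular families which together contain all solutions of Problem \ref{prob}, for all constant terms.
\end{lemma}

\begin{proof}
Fix a triangulation $T$. Let $\psi$ be a solution, and write $\psi=G(\hbar,c)$ near $\hbar=0$ using Lemma \ref{local}. By \eqref{Phi} we can choose a small rational $\delta$ such that $c$ is holomorphic for $|\hbar|\leq\delta$, and
\begin{equation}\label{open}
G(\hbar,c)\in V^\circ\quad\text{and}\quad \partial G/\partial c\ \text{ is invertible, at all points of }C.
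\end{equation}
By Lemma \ref{infty}, on and inside $C$ we have $X_T(\psi)=f/P$. Here $f$ is holomorphic, and $P(t)$ is a monic polynomial, of degree $k$ say, whose roots lie inside $C$.

Now fix $\delta$ and $k$. Let $\cH$ be the Sobolev algebra $H^1(C)$, and let $\cH_\pm\subset\cH$ be the closed span of the $t^{\pm j}$ with $j\geq0$. Consider the open set of triples $(c,f,P)\in(\cH_-\otimes\ft)\times\cH_+^n\times\bC^k$ for which \eqref{open} holds and $P$ has its roots inside $C$. On it there is a holomorphic map
\[(c,f,P)\mapsto f-P\cdot X_T\big(G(\hbar,c)\big)\in\cH^n.\]
Its derivative in $(c,f)$ has the form $(\dot c,\dot f)\mapsto\dot f-B\dot c$ with $B\in\GL_n(\cH)$. This operator is Fredholm, by Birkhoff factorisation of $B$ \cite{CG}. The implicit function theorem shows that the zero set of our map is locally a finite-dimensional analytic set. The same holds for the subset on which $c$ depends only on $\hbar=t^{-N}$. As the ambient space is separable, this subset is a countable union of connected complex manifolds.

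Each of its points defines a solution. Indeed, $G(\hbar,c)$ outside $C$ and $X_T^{-1}(f/P)$ inside $C$ agree along $C$, and so define a curve. This curve is equivariant because it is so outside $C$, and Lemmas \ref{local} and \ref{infty} apply to it. We conclude that all solutions lie in countably many families.

Consider one such family. The union of $\{t=0\}$ with the divisors of the cross-ratios inside $C$ is a hypersurface which is finite over $W$. It is unbranched outside a nowhere dense analytic subset $W'\subset W$, and the family is equisingular over $W\setminus W'$. Since $W'$ is a countable union of connected manifolds of smaller dimension, induction on $\dim W$ completes the proof.
\end{proof}

\subsection{Behaviour at $t=0$}

Take an equisingular family, and tangent vectors $\partial,\partial'$ to $W$ at a point $w$. Assume that the induced variations of $\psi(t,w)$ are level for all generic $t$. Then
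\begin{equation}\label{om}
\omega(t)=\omega_T\big(\partial\log X_T(\psi),\partial'\log X_T(\psi)\big)
\end{equation}
is a meromorphic function of $t\in\bC$ which does not depend on $T$.

\begin{lemma}\label{vanish}
There is a non-empty open subset of $W$ on which all the functions \eqref{om} vanish at $t=0$.
\end{lemma}

\begin{proof}
Let $\cK$ be the field of meromorphic germs at a point $(0,w_0)\in\bC\times W$. Let $\sigma$ be its automorphism of order $N$ induced by $\hbar\mapsto e^{2\pi i}\hbar$. We are free to move $w_0$ slightly, and in this way can arrange that finitely many given nonzero germs are powers of $t$ times units.

Represent $\psi$ by distinct points $\psi_k\in\bP^1(\cK)$. By equivariance there is $A\in\GL_2(\cK)$ with $A\sigma(\psi_k)=\psi_{k+2}$ for all $k$. The $N$th power of the semilinear map $A\sigma$ is linear and fixes every $\psi_k$, so it is a scalar. This scalar is $\sigma$-invariant, because it commutes with $A\sigma$. After moving $w_0$ it has the form $t^{Nj}u$ with $u$ an invariant unit. Dividing $A$ by a suitable constant multiple of $t^ju^{1/N}$ we obtain $(A\sigma)^N=1$. By Galois descent, $\cK^2$ now has a basis fixed by $A\sigma$. In this basis
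\[\sigma(\psi_k)=\psi_{k+2},\]
and after a constant change of basis no $\psi_k$ is equal to $\infty$.

Move $w_0$ again so that each $\psi_{k+1}-\psi_k$ is a power of $t$ times a unit. For $w$ near $w_0$ the functions $d_k(t)=\partial\log(\psi_{k+1}-\psi_k)$ are then holomorphic at $t=0$, and $d_{k+2}(0)=d_k(0)$. It follows that all the $d_k(0)$ have a common value $d$. This is immediate for odd $N$, and for even $N$ it follows from $\partial\kappa=0$. Hence \eqref{mu} has a solution, holomorphic at $t=0$, with $\mu_k(0)=-d/2$ for all $k$. The same is true of $\partial'$, and Lemma \ref{form} gives $\omega(0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{one}(ii)}

The image of a holomorphic map of rank at most $k$ is a countable union of locally closed submanifolds of dimension at most $k$. By Lemma \ref{count} it therefore suffices to consider an equisingular family with at most $m$ poles, and to show that the map
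\[\theta\colon W\to\ft,\qquad\theta(w)=c(0,w),\]
has rank at most $n-g+m$. Since $W$ is connected, we need only do so at points $w$ of the open set of Lemma \ref{vanish}.

Let $K\subset T_wW$ be the space of tangent vectors which fix the poles to first order. Its codimension is at most $m$. For each $t_0\in\bC$ there is a triangulation $T$ such that $\partial\log X_T(\psi)$ is holomorphic at $t_0$ for all $\partial\in K$. Indeed, if $t_0$ is nonzero and is not a pole, we take any chart containing $\psi(t_0,w)$. In the remaining cases any chart will do, since each co-ordinate is a unit times a power of $t-t_j(w)$, and $\partial t_j=0$. Moreover, by (F1) and \eqref{Phi},
\begin{equation}\label{lim}
\partial\log\varphi_\ell(\psi)\to\partial\theta\quad\text{as $\hbar\to0$ in any closed subsector of $\bH_\ell$.}
\end{equation}

If $N$ is even it follows that $\partial\log\kappa$ is a bounded entire function of $t$, and hence constant. So, for either parity, the vectors of $K$ which are level for all generic $t$ form a subspace $K'\subset K$ of codimension at most $n-2g$.

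For $\partial,\partial'\in K'$ the function $\omega(t)$ is likewise entire and bounded. By Lemma \ref{vanish} it is zero. Taking the limit \eqref{lim}, we find that $d\theta(K')$ is an isotropic subspace of $\im E_{T(\ell)}$, and so has dimension at most $g$. Thus the rank of $d\theta$ is at most $g+(n-2g)+m$, as required. \qed

\section{Construction of solutions}\label{constr}

The curves $G(\hbar,\zeta)$ with $\zeta$ constant satisfy (RH3) when $\zeta$ lies in a certain subspace $L\subset\ft$. We shall move their constant terms to any desired position by inserting a rational factor whose zeros and poles are very close to $\hbar=0$. When these points are placed correctly they only move the curve into a neighbouring cluster chart, and are not poles of the solution. This is reminiscent of the source terms and quantisation conditions in the excited-state thermodynamic Bethe ansatz \cite{DT}.

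\subsection{Choice of parameters}\label{choice}

Fix a non-active ray $\ell$, and a point $\lambda\in\ell$. Let $\gamma_1,\dots,\gamma_n$ be the basis of (T1), and put
\[z_j=Z(\gamma_j),\qquad\nu_j=\langle\gamma_j,-\rangle\in\Hom(\Gamma,\bZ)\subset\ft.\]
Let $L\subset\ft$ be the span of the classes of the forms $x^k\,dx/y$ with $0\leq k\leq(n-1)/2$. It has dimension $n-g$, and $\iota(L)$ is defined by the vanishing of the $a_k$ with $k>(n-1)/2$.

\begin{lemma}\label{span}
We have $\ft=L+\sum_j\bR\nu_j$.
\end{lemma}

\begin{proof}
Let $\overline\Sigma$ be the smooth compactification of $\Sigma_s$. The real span of the $\nu_j$ is $H^1(\overline\Sigma,\bR)$. The space $L$ contains the holomorphic forms on $\overline\Sigma$, so the right-hand side contains $H^1(\overline\Sigma,\bC)$. For even $n$ this is all of $\ft$. For odd $n$ it is a hyperplane, and a complement is spanned by $x^g\,dx/y\in L$, which has nonzero residues at infinity.
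\end{proof}

We order the basis so that $\nu_1,\dots,\nu_g$ give a basis of $\ft/L$. Let $\theta^0\in\ft$ be arbitrary. By Lemma \ref{span} we can write
\[\theta^0=\zeta^0+\sum_j(x_j+\pi i)\,\nu_j,\qquad\zeta^0\in L,\quad x_j\in\bR.\]
We shall use parameters $\zeta\in\ft$ and $p=(p_j^\pm)\in\bC^{2n}$. Choose a base-point $p^0$ at which
\[p_j^\pm\in\pm i\bR_{>0},\qquad p_j^-/p_j^+=-e^{x_j},\]
and at which the $2n$ points $z_j/p_j^\pm$ are distinct. With the obvious branches, the function
\begin{equation}\label{th0}
\Theta(\zeta,p)=\zeta+\sum_j\log(p_j^-/p_j^+)\,\nu_j
\end{equation}
takes the value $\theta^0$ at $(\zeta^0,p^0)$.

For small $\eta>0$, cover $\bC^*$ by the sectors
\[U_1=\{|\arg(\hbar/\lambda)|<\tfrac\pi2-\eta\},\qquad U_2=\{|\arg(\hbar/i\lambda)|<2\eta\},\qquad U_3=-U_1,\qquad U_4=-U_2,\]
indexed by $\bZ/4$. Take $\ell_1=\ell$, a non-active ray $\ell_2$ close to $i\ell$, and $\ell_3=-\ell_1$, $\ell_4=-\ell_2$. We abbreviate $\Phi_k=\Phi_{\ell_k}$.

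At $p^0$ we have $z_j/p_j^\pm\in\bH_{\pm\ell}$, by (T1). So, for small enough $\eta$, these points are the centres of disjoint closed discs $D_j^+\subset U_1$ and $D_j^-\subset U_3$ which miss the closures of $U_2$ and $U_4$. We confine $p$ to a polydisc about $p^0$ on which each $z_j/p_j^\pm$ stays in the concentric disc of half the radius. For $\e>0$ define
\[u_j^\pm=\frac{\e z_j}{p_j^\pm},\qquad\cR(\hbar)=\prod_{j=1}^n\bigg(\frac{\hbar-u_j^+}{\hbar-u_j^-}\bigg)^{\nu_j}.\]
This is a rational map to $\bT$, depending only on $\hbar/\e$ and $p$, with $\cR(0)=\prod_j(p_j^-/p_j^+)^{\nu_j}$ and $\cR(\infty)=1$. The branch of $\log\cR$ which vanishes at infinity satisfies
\begin{equation}\label{R}
|\log\cR(\hbar)|\leq\frac{C\e}{|\hbar|+\e}\qquad\text{on $U_2\cup U_4$, and for $|\hbar|\geq C\e$.}
\end{equation}
Here and below, $C$ denotes a constant independent of $\e$ and $p$, and of the radius $\delta$ which we now introduce.

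\subsection{A linear problem}

Put $\bD=\{|\hbar|<\delta\}$.

\begin{lemma}\label{split}
Let $J_k$ be holomorphic functions on $U_k\cap U_{k+1}\cap\bD$ with $|J_k|\leq K|\hbar|^{1/2}$. Then there are holomorphic functions $h_k$ on $U_k\cap\bD$, depending linearly on the $J_k$, such that
\[h_{k+1}-h_k=J_k,\qquad|h_k|\leq CK\delta^{1/2},\]
and such that the $h_k$ have a common limit $h(0)$ at the origin.
\end{lemma}

\begin{proof}
On $U_k\cap U_{k+1}$ choose a smooth function $\chi_k$ of $\arg\hbar$, equal to $0$ near the edge inside $U_k$, and to $1$ near the edge inside $U_{k+1}$. Define $f_k$ on $U_k\cap\bD$ to be $-\chi_kJ_k$ on the overlap with $U_{k+1}$, to be $(1-\chi_{k-1})J_{k-1}$ on the overlap with $U_{k-1}$, and to be zero elsewhere. Then $f_{k+1}-f_k=J_k$. So the $\partial f_k/\partial\bar\hbar$ define a single function $\beta$ on the punctured disc, with $|\beta|\leq CK|\hbar|^{-1/2}$. Since $\beta\in L^3(\bD)$, its Cauchy transform
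\[f(\hbar)=\frac1\pi\int_\bD\frac{\beta(w)}{\hbar-w}\,d^2w\]
is continuous, and it is bounded by $CK\delta^{1/2}$. Take $h_k=f_k-f$.
\end{proof}

\subsection{Gluing}

Let $\bA=\{\delta/2<|\hbar|<\delta\}$. Write $\cO(\bD)$ and $\cO(\bA)$ for the Banach spaces of bounded holomorphic maps to $\ft$. Let $\cO_-$ be the space of such maps on $|\hbar|>\delta/2$ which vanish at infinity. Laurent expansion gives a topological direct sum $\cO(\bA)=\cO(\bD)\oplus\cO_-$.

By an \emph{exterior condition} we mean a holomorphic map $\Lambda$ from a neighbourhood of $(\zeta^0,0)\in\ft\times\cO_-$ to $\cO(\bD)$, such that $\Lambda(\zeta^0,0)=0$, and such that each function $\Lambda(\zeta,f)$ vanishes at $\hbar=0$. For Theorem \ref{one} we need only $\Lambda=0$. Another choice will be made in Section \ref{growth}.

\begin{prop}\label{glue}
There is $\delta>0$ with the following property. For any exterior condition $\Lambda$ there is a neighbourhood $\cN$ of $(\zeta^0,p^0)$, and for all small $\e>0$ and all $(\zeta,p)\in\cN$ an equivariant curve $\psi$ over $\bD\setminus\{0\}$, such that:
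\begin{itemize}
\item[(i)] $\psi$ satisfies {\rm(RH2)} with constant term $\exp\Theta_\e(\zeta,p)$, where $\Theta_\e$ is holomorphic on $\cN$, and converges uniformly to \eqref{th0} as $\e\to0$;
\item[(ii)] over $\bA$ we have $\psi=G\big(\hbar,\zeta+f+\Lambda(\zeta,f)\big)$ for some $f\in\cO_-$;
\item[(iii)] the only possible poles of $\psi$ are $2n$ points $u_j^\pm\in\bH_{\pm\ell}$ of size $O(\e)$, at which $\varphi_{\pm\ell}(\psi)$ leaves $\bT$; and $u_j^\pm$ is not a pole if $p_j^\pm\in\e\pi i(2\bZ+1)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the sectors.} For small $\hbar\in U_k\cap U_{k+1}$ put
\[g_k(\hbar,\theta)=\Phi_{k+1}\big(\hbar,\Phi_k^{-1}(\hbar,\theta)\big)-\theta.\]
Thus the point of $V$ given by $\exp(-Z/\hbar+\theta)$ in the chart $\varphi_{\ell_k}$ is given by $\exp(-Z/\hbar+\theta+g_k)$ in the chart $\varphi_{\ell_{k+1}}$. We let $\theta$ range over a fixed ball, large enough to contain all the arguments which occur below. This is possible by \eqref{R}. On this ball $g_k$ and $\partial g_k/\partial\theta$ are bounded by $C|\hbar|$.

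Take $c\in\cO(\bD)$ with $\|c-\zeta^0\|<1$, and set $c_k(\hbar)=\Phi_k(\hbar,c(\hbar))$. We look for $\psi$ in the form
\begin{equation}\label{ansatz}
\varphi_{\ell_k}(\psi)=\cR\cdot\exp(-Z/\hbar+c_k+h_k)\quad\text{on }U_k\cap\bD,
\end{equation}
where the $h_k$ are holomorphic and $\|h\|=\max_k\sup|h_k|\leq1$. Since $c_{k+1}=c_k+g_k(\hbar,c_k)$, these formulae define an equivariant curve provided that
\[h_{k+1}-h_k=J_k[h]:=g_k(\hbar,c_k+\log\cR+h_k)-g_k(\hbar,c_k).\]
All the overlaps lie in $U_2\cup U_4$. So \eqref{R} and the bound on $\partial g_k/\partial\theta$ give
\[|J_k[0]|\leq C\e^{1/2}|\hbar|^{1/2},\qquad|J_k[h]-J_k[h']|\leq C\delta^{1/2}\|h-h'\|\cdot|\hbar|^{1/2}.\]
The composite of $J$ with the linear operator of Lemma \ref{split} therefore has Lipschitz constant at most $C\delta$. Fix $\delta$ so that this is less than $\frac12$, and so that the above estimates hold on $\bD$. For small $\e$ we obtain a fixed point $h$ with $\|h\|=O(\e^{1/2})$, depending holomorphically on $(c,p)$. By Lemma \ref{local} the resulting curve satisfies (RH2), with constant term
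\begin{equation}\label{const}
\cR(0)\cdot\exp\big(c(0)+h(0)\big).
\end{equation}

\emph{Step 2: the annulus.} On $\bA$ we have $\log\cR=O(\e)$. The functions $\Phi_k^{-1}(\hbar,c_k+\log\cR+h_k)$ agree on overlaps, by the definition of $g_k$. So over $\bA$
\[\psi=G\big(\hbar,c+E(c,p)\big),\]
where $E$ is a holomorphic map to $\cO(\bA)$ of size $O(\e^{1/2})$. By Cauchy's inequalities, its Lipschitz constant in $c$ on the ball $\|c-\zeta^0\|\leq\frac12$ is also $O(\e^{1/2})$. Write $E=E_++E_-$ for the components in $\cO(\bD)$ and $\cO_-$. For $\zeta$ in a small fixed neighbourhood of $\zeta^0$, and small $\e$, the map
\[c\mapsto\zeta+\Lambda\big(\zeta,E_-(c,p)\big)-E_+(c,p)\]
is then a contraction of this ball. We take $c$ to be its fixed point, which is holomorphic in $(\zeta,p)$. Now (ii) holds with $f=E_-(c,p)$. Since $c(0)=\zeta+O(\e^{1/2})$, statement (i) follows from \eqref{const}.

\emph{Step 3: the poles.} By \eqref{ansatz}, the curve lies in $V$ except possibly at the points $u_j^\pm$. Write $X_\beta$ for the components of $\varphi_\ell(\psi)$. At $u=u_j^+$ the function $X_\beta$ has order $\langle\gamma_j,\beta\rangle$. These orders are not all zero, since $n\geq2$. On the other hand $\langle\gamma_j,\gamma_j\rangle=0$, so on the disc $\e D_j^+$ we have
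\[X_{\gamma_j}(\hbar)=\exp\big(-z_j/\hbar+k(\hbar)\big),\]
where $k$ is holomorphic in $(\hbar,\zeta,p)$, and bounded independently of $\e$. Therefore
\[X_{\gamma_j}(u)=\exp(-\tilde p_j^+/\e),\qquad\tilde p_j^+=p_j^+-\e\,k(u).\]
The logarithmic derivative of $X_{\gamma_j}$ at $u$ is $z_j/u^2+O(\e^{-1})$, which is nonzero for small $\e$. Suppose that $\tilde p_j^+\in\e\pi i(2\bZ+1)$. Then $1+X_{\gamma_j}$ has a simple zero at $u$, so all the functions $X_\beta(1+X_{\gamma_j})^{-\langle\gamma_j,\beta\rangle}$ are finite and nonzero there. By (T3), the point $u$ is not a pole.

At $u_j^-$ we use the chart $\varphi_{-\ell}$, whose basis contains $-\gamma_j$. In this chart $X_\beta$ has order $\langle-\gamma_j,\beta\rangle$, so the same argument applies, and yields a function $\tilde p_j^-=p_j^-+O(\e)$.

Finally, the holomorphic map $(\zeta,p)\mapsto(\zeta,\tilde p)$ converges uniformly to the identity. It therefore has an inverse on a fixed neighbourhood $\cN$ of $(\zeta^0,p^0)$, which also converges to the identity. Using $\tilde p$ as the parameter in place of $p$ gives (iii), and preserves (i) and (ii).
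\end{proof}

\subsection{Proof of Theorem \ref{one}(i) and (iii)}

Apply Proposition \ref{glue} with $\Lambda=0$, and take $\zeta\in L$. The formula $\psi=G(\hbar,\zeta+f)$ continues the curve to $|\hbar|>\delta/2$ without further poles. As $\hbar\to\infty$, the coefficient $a_k$ of $s+\hbar\,\iota(\zeta+f)$ is $O(\hbar)$ if $k\leq(n-1)/2$, and is bounded otherwise. In the first case $2(n+1-k)\geq N$. So all the $A_k$ of \eqref{scale} are holomorphic at $t=0$, and (RH3) holds by Lemma \ref{infty}.

Now take $0\leq m\leq g$. Set all the parameters $p_j^+$, and the $p_j^-$ with $j>m$, equal to points of $\e\pi i(2\bZ+1)$ nearest to their values at $p^0$. These values are purely imaginary, so the chosen points converge to them as $\e\to0$. We obtain solutions of Problem \ref{prob} with at most $m$ poles, depending on the remaining $n-g+m$ parameters $\zeta\in L$ and $p_1^-,\dots,p_m^-$.

Since $\nu_1,\dots,\nu_m$ are independent modulo $L$, the map $\Theta$ is an immersion in these parameters, and its image contains $\theta^0$. By uniform convergence, $\Theta_\e$ is also an immersion near the base-point for small $\e$, and its image passes arbitrarily close to $\theta^0$. As $\theta^0$ was arbitrary, this proves (iii).

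When $m=g$ the limiting map is a local biholomorphism, so $\Theta_\e$ takes the value $\theta^0$ for all small $\e$. For each such $\e$ we have a solution with constant term $\exp\theta^0$ and at most $g$ poles. Its component $X_\ell$ leaves $\bT$ at a point of size $O(\e)$, whereas by (RH2) any one solution has $X_\ell(\hbar)\in\bT$ for all small $\hbar\in\bH_\ell$. So infinitely many of these solutions are distinct, which proves (i). \qed

\section{Growth at infinity for the A$_2$ quiver}\label{growth}

We now take $n=2$, so that $N=5$ and $s=(a,b)$, and prove Theorems \ref{two} and \ref{three}. The lower bound comes from the functional equation satisfied by the Stokes multipliers. For the upper bound we use a second copy of the cubic oscillator near $\hbar=\infty$, attached to the first by a reflection of the pentagon. This is in the spirit of Deligne's gluing construction of twistor spaces \cite{Sim}.

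\subsection{The lower bound}

We use Carleman's form of the Phragm\'en-Lindel\"of principle \cite[Chapter III]{Tsu}. Let $u\geq0$ be a continuous subharmonic function on $\bC$, not identically zero. If $\{u>0\}$ meets every circle about the origin in a set of angular measure at most $\vartheta<2\pi$, then there is $c>0$ such that $\max_{|z|=\rho}u\geq c\rho^{\pi/\vartheta}$ for all large $\rho$.

\begin{proof}[Proof of Theorem \ref{two}(ii)]
Put $y_j=Y_{2j}$. From \eqref{Y} we obtain Sibuya's relations \cite{Sib}
\[y_{j-1}\,y_{j+1}=1+y_j,\qquad j\in\bZ/5.\]
At any point of $V$, at most three of the $y_j$ have modulus greater than $2$. Indeed, any four of them are consecutive, say $y_1,\dots,y_4$, and if all had modulus greater than $2$ then
\[4<|y_1y_4|=|1+y_2^{-1}|\cdot|1+y_3^{-1}|<\tfrac94.\]

Let $\psi$ be a weak solution without poles, and view $y=Y_0(\psi)$ as a holomorphic function of $z=\hbar^{1/5}\in\bC^*$. Equivariance gives $y(e^{2\pi ij/5}z)=y_j(\psi(\hbar))$. So the set $\{|y|>2\}$ meets each circle in angular measure at most $6\pi/5$.

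If $y$ is bounded on $|z|\geq1$, then all the $Y_k(\psi)$ are holomorphic at $t=0$, and (RH3) holds by Lemma \ref{infty}. Otherwise choose $K>2$ larger than the maximum of $|y|$ on the unit circle. Let $u=\log^+|y/K|$ for $|z|\geq1$, extended by zero. The principle quoted above gives $\max_{|z|=\rho}u\geq c\rho^{5/6}$, and hence $M(R)\geq cR^{1/6}$ for large $R$. The last sentence of the statement is the case $m=0$ of Theorem \ref{one}(ii).
\end{proof}

\subsection{The upper bound}

Apply Theorem \ref{wkb} at the point $(0,1)\in S$, in finitely many sectors which cover all directions. Since the $Y_k$ are Laurent polynomials in each chart, we find that $\log^+|Y_k(F(\hbar,s'))|=O(1/|\hbar|)$ for small $\hbar$, and $s'$ near $(0,1)$. By \eqref{scale} we have $\cF(A,B)=F\big(B^{-5/6},(AB^{-2/3},1)\big)$. This gives the classical estimate
\begin{equation}\label{56}
\log^+\big|Y_k(\cF(A,B))\big|=O\big(1+|B|^{5/6}\big)\qquad\text{for bounded }A.
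\end{equation}

Take an arbitrary $\theta^0\in\ft$, and let $\zeta^0\in L$, $p^0$ and $\delta$ be as in Section \ref{constr}.

\begin{prop}\label{reflect}
There is an exterior condition $\Lambda$ such that each curve $G(\hbar,\zeta+f+\Lambda(\zeta,f))$ over $\bA$ extends to an equivariant curve without poles over $|\hbar|>\delta/2$, satisfying $M(R)=O(R^{1/6})$.
\end{prop}

\begin{proof}
Put $D(\hbar)=\operatorname{diag}(\hbar^{1/5},\hbar^{-1/5})$ and $\varrho=\operatorname{diag}(e^{2\pi i/5},e^{-2\pi i/5})$. By \eqref{scale},
\[G(\hbar,c)=\cF\big(D(\hbar)(s/\hbar+\iota c)\big),\qquad\cF\circ\varrho=\tau\circ\cF.\]
Let $\jmath$ be the reflection $(\jmath\psi)_k=\psi_{-k}$ of $V$, so that $\jmath\tau=\tau^{-1}\jmath$. The point $\cF(0)$ is fixed by $\tau$. It is therefore an orbit of a M\"obius transformation of order five, and can be written $\psi_k=\epsilon^k$ with $\epsilon$ a primitive fifth root of unity. The map $x\mapsto1/x$ shows that it is also fixed by $\jmath$.

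By Theorem \ref{sib} we can thus form the germ of a biholomorphism $\Psi_0=\cF^{-1}\circ\jmath\circ\cF$ of $(\bC^2,0)$. It satisfies $\Psi_0\varrho=\varrho^{-1}\Psi_0$, so its derivative $K$ at the origin is an anti-diagonal matrix. The germ $\Psi=K^{-1}\Psi_0$ commutes with $\varrho$, is tangent to the identity, and satisfies
\begin{equation}\label{refl}
\cF=\jmath\circ\cF\circ K\circ\Psi.
\end{equation}

Take a large radius $\rho$, and let $v$ range over the Banach space of bounded holomorphic maps $\{|\hbar|<\rho\}\to\ft$ which vanish at $0$. On the annulus $\rho/2<|\hbar|<\rho$ consider
\[H(\zeta,f,v)=D^{-1}\,\Psi\Big(D\big(s/\hbar+\iota(\zeta+f+v)\big)\Big).\]
This is single-valued, because $\Psi$ commutes with $\varrho$. Since $\zeta^0\in L$, the first component of $\iota\zeta^0$ is zero. So at the base-point $(\zeta^0,0,0)$ the argument of $\Psi$ is $O(|\hbar|^{-1/5})$. It follows that for large $\rho$ the map $H$ is defined near the base-point. It also follows that $H(\zeta^0,0,0)$ extends to a bounded function on $|\hbar|>\rho/2$. Writing $H_{>0}$ for the part of the Laurent series involving positive powers of $\hbar$, we therefore have $H_{>0}(\zeta^0,0,0)=0$.

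Give $\bC^2$ the norm $|D(\rho)\,\cdot\,|$, and transport this norm to $\ft$ using $\iota$. On the annulus, with the principal branch, the matrix $D(\rho)D(\hbar)^{-1}$ and its inverse are bounded independently of $\rho$. So is the projection onto positive powers. Hence the derivative of $H_{>0}$ with respect to $v$ at the base-point differs from the isometry $v\mapsto\iota v$ by an operator of norm $O(\rho^{-1/5})$. Fix $\rho>2\delta$ so large that this derivative is invertible. The implicit function theorem gives a holomorphic solution $v=v(\zeta,f)$ of $H_{>0}=0$, with $v(\zeta^0,0)=0$. Let $\Lambda(\zeta,f)$ be its restriction to $\bD$.

For this $v$ the function $H$ extends to a bounded holomorphic function on $|\hbar|>\rho/2$. Define
\[\psi(\hbar)=\begin{cases}G(\hbar,\zeta+f+v)&\text{for }\delta/2<|\hbar|<\rho,\\ \jmath\,\cF\big(KD(\hbar)H(\hbar)\big)&\text{for }|\hbar|>\rho/2.\end{cases}\]
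The two formulae agree on their overlap by \eqref{refl}, and both are equivariant and holomorphic with values in $V$. Since $K$ is anti-diagonal, the components of $KDH=(A,B)$ satisfy $A=O(|\hbar|^{-1/5})$ and $B=O(|\hbar|^{1/5})$. The bound on $M(R)$ now follows from \eqref{56}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(i)]
Choose $\theta^0$ with $\exp\theta^0=\xi$, and apply Proposition \ref{glue} with the exterior condition just constructed. Set every $p_j^\pm$ equal to a point of $\e\pi i(2\bZ+1)$ nearest to its value at $p^0$. For all $\zeta$ in a fixed neighbourhood of $\zeta^0$ in $\ft$ we obtain a weak solution without poles, with $M(R)=O(R^{1/6})$. As $\e\to0$ the maps $\zeta\mapsto\Theta_\e(\zeta,p)$ converge uniformly to $\zeta\mapsto\theta^0+\zeta-\zeta^0$. So for small $\e$ they take the value $\theta^0$.
\end{proof}

\subsection{The deformed cubic oscillator}

It remains to prove Theorem \ref{three}. As observed in \cite[Remark 1.2]{BM}, if we put
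\[P=p+\frac{r\hbar}{2p},\qquad b'=P^2-q^3-aq,\]
then \eqref{dco} becomes
\[y''=\bigg(\frac{x^3+ax+b'}{\hbar^2}+\frac{P}{\hbar(x-q)}+\frac{3}{4(x-q)^2}\bigg)\,y.\]
The Stokes data of this equation are holomorphic in $(a,q,P)\in\bC^3$, and are unchanged when $(\hbar,a,q,P)$ are rescaled with weights $(5,4,2,3)$.

If $r=0$, we rescale to $(1,t^4a,t^2q,t^3p)$, exactly as in \cite{BM}. The curve is then holomorphic at $t=0$, and (RH3) holds.

If $r\neq0$ then $P$ grows linearly with $\hbar$, and we rescale instead to
\[\big(\hbar',\ aP^{-4/3},\ qP^{-2/3},\ 1\big),\qquad\hbar'=\hbar P^{-5/3}\sim(2p/r)^{5/3}\,\hbar^{-2/3}.\]
This is again an equation of the form \eqref{dco}. As $\hbar\to\infty$ its Planck constant $\hbar'$ tends to zero, while its parameters $(a,b,q,p,r)$ tend to the admissible point $(0,1,0,1,0)$. Let $Z'$ be the central charge of $(0,1)\in S$, and let $\ell$ be a non-active ray for this point. By \cite[Theorem A.1]{BM} and Remark \ref{unif}, the co-ordinates of the Stokes data for the corresponding WKB triangulation satisfy
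\begin{equation}\label{last}
X_e=\exp\Big(-\big(Z'(\gamma_e)+o(1)\big)/\hbar'\Big),
\end{equation}
as $\hbar'\to0$ in any closed subsector of $\bH_\ell$. Covering all directions by finitely many such subsectors, we get $M(R)=O(R^{2/3})$.

For the opposite inequality, fix $\ell$ and $e$. Any four vertices of a pentagon are consecutive, so $X_e=Y_k^{\pm1}$ for some $k$. By (T1), the function $\Re(Z'(\gamma_e)/\hbar')$ takes both signs on $\bH_\ell$. So \eqref{last} gives a ray in $\bH_\ell$ along which $\log|Y_k|\geq c/|\hbar'|$, for some $c>0$. For every large $R$ there is a point $\hbar$ of the universal cover, with $|\hbar|=R$, for which $\hbar'$ lies on this ray. Hence $M(R)$ is bounded below by a positive multiple of $R^{2/3}$, and by Lemma \ref{infty} condition (RH3) fails. \qed

\begin{thebibliography}{99}

\bibitem{A1} D. Allegretti, Stability conditions and cluster varieties from quivers of type A, Adv. Math. 337 (2018), 260--293.

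\bibitem{A2} D. Allegretti, Voros symbols as cluster coordinates, J. Topol. 12 (2019), 1031--1068.

\bibitem{A3} D. Allegretti, Stability conditions, cluster varieties, and Riemann-Hilbert problems from surfaces, Adv. Math. 380 (2021), 107610.

\bibitem{Bak} I. Bakken, A multiparameter eigenvalue problem in the complex plane, Amer. J. Math. 99 (1977), 1015--1044.

\bibitem{Bar} A. Barbieri, A Riemann-Hilbert problem for uncoupled BPS structures, Manuscripta Math. 162 (2020), 1--21.

\bibitem{RHDT} T. Bridgeland, Riemann-Hilbert problems from Donaldson-Thomas theory, Invent. Math. 216 (2019), 69--124.

\bibitem{BDM} T. Bridgeland and F. Del Monte, Joyce structures and poles of Painlev\'e equations, arXiv:2505.03429.

\bibitem{BM} T. Bridgeland and D. Masoero, On the monodromy of the deformed cubic oscillator, Math. Ann. 385 (2023), 193--258; arXiv:2006.10648.

\bibitem{BS} T. Bridgeland and I. Smith, Quadratic differentials as stability conditions, Publ. Math. Inst. Hautes \'Etudes Sci. 121 (2015), 155--278.

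\bibitem{CG} K. Clancey and I. Gohberg, Factorization of matrix functions and singular integral operators, Birkh\"auser (1981).

\bibitem{DT} P. Dorey and R. Tateo, Excited states by analytic continuation of TBA equations, Nuclear Phys. B 482 (1996), 639--659.

\bibitem{DM} M. Dunajski and T. Moy, Heavenly metrics, hyper-Lagrangians and Joyce structures, arXiv:2402.14352.

\bibitem{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 1--211.

\bibitem{GMN1} D. Gaiotto, G. Moore and A. Neitzke, Four-dimensional wall-crossing via three-dimensional field theory, Comm. Math. Phys. 299 (2010), 163--224.

\bibitem{GMN2} D. Gaiotto, G. Moore and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, Adv. Math. 234 (2013), 239--403.

\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, Cluster algebras and Weil-Petersson forms, Duke Math. J. 127 (2005), 291--311.

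\bibitem{Olv} F. W. J. Olver, Asymptotics and special functions, Academic Press (1974).

\bibitem{Sib} Y. Sibuya, Global theory of a second order linear ordinary differential equation with a polynomial coefficient, North-Holland Math. Studies 18 (1975).

\bibitem{Sim} C. Simpson, The Hodge filtration on nonabelian cohomology, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. 62, Part 2 (1997), 217--281.

\bibitem{Tsu} M. Tsuji, Potential theory in modern function theory, Maruzen (1959).

\bibitem{Zik} M. Zikidis, Towards Joyce structures on moduli spaces of meromorphic quadratic differentials, PhD thesis, University of Sheffield (2025).

\end{thebibliography}

\end{document}
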